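\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\body}{\mathcal{B}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Lie}{\mathrm{L}}
\newcommand{\eps}{{\bm{\varepsilon}}}
\newcommand{\gam}{{\bm{\gamma}}}
\newcommand{\btau}{{\bm{\tau}}}
\newcommand{\btheta}{{\bm{\theta}}}
\newcommand{\bOmega}{{\bm{\Omega}}}
\newcommand{\uu}{{\bm{u}}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
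\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\dmat}[2]{\frac{d_{#1}\,{#2}}{dt}}

\begin{document}

\title[Objective rates and homogeneous motions]{Objective rates as covariant derivatives:\protect\\ a short proof by homogeneous motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74A05; 74A20; 58D17}
\keywords{Objective derivatives; Homogeneous motions; Manifold of Riemannian metrics; Frame indifference}

\begin{abstract}
  Kolev and Desmorat have shown that every local objective rate of Continuum Mechanics comes from a covariant derivative on the manifold of Riemannian metrics on the body. We give a short proof of their theorem. The covariant derivative is defined, at each particle, as the given rate computed along a homogeneous motion with the prescribed metric. Two equalities, one expressing locality and the other objectivity, show that it induces the rate. The same argument proves that it is unique among pointwise covariant derivatives, and extends to rates involving gradients of any finite order.
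\end{abstract}

\maketitle

\begin{small}
  \tableofcontents
\end{small}

\section{Introduction}

A constitutive law in rate form needs a time derivative on which all observers agree. Many such \emph{objective derivatives} are in use, among them those of Zaremba--Jaumann, Oldroyd~\cite{Old1950} and Green--Naghdi~\cite{GN1965}, and they have been gathered into families built on Lie derivatives~\cite{MH1994} or on spin tensors~\cite{XBM1998}. Roug\'ee~\cite{Rou1991} recognized in the Zaremba--Jaumann rate a covariant derivative on $\Met(\body)$, the manifold of Riemannian metrics on the body $\body$, and Fiala~\cite{Fia2004} obtained a new rate from another covariant derivative on this manifold.

Kolev and Desmorat~\cite{KD} proved that this is the general situation. Every covariant derivative on $\Met(\body)$ induces an objective derivative and, conversely, \emph{every local objective derivative arises in this way}. The converse~\cite[Theorem~7.3]{KD} is the substantial part. Their proof, the only one known to us, has three stages.
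\begin{enumerate}
  \item A reduction lemma computes how the arguments of the rate transform under a change of observer. Three families of observers then remove the velocity, the spin and the position, leaving an invariance condition under constant rotations~\cite[Lemma~7.1]{KD}.
  \item This condition is solved by the polar decomposition, and the rotated strain rate is expressed through the rate of the metric by means of Roug\'ee's formula.
  \item An extension lemma passes from metrics induced by embeddings, which are flat, to arbitrary metrics~\cite[Lemma~7.5]{KD}.
\end{enumerate}

Our purpose is to replace these stages by one definition and one change of observer. The value at a particle of any path of metrics, flat or not, is the metric of a homogeneous motion. We \emph{define} the covariant derivative at this particle as the rate along that motion, so there is nothing to extend. The affine approximation of an arbitrary motion at the particle differs from this homogeneous motion by a change of observer, and this concludes the proof. Since motions are compared at all times, the change of observer is never differentiated: no transformation law for velocities, no spin and no strain rate appear. The only tool is the Gram--Schmidt process.

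The ideas behind this argument are classical. Testing a local response on homogeneous motions, and choosing an observer adapted to the whole history of a particle, come from Noll's theory of simple materials~\cite{Nol1958,TN1965}; see~\cite{BS2001} for a group-theoretic account. For a geometer, this amounts to computing a basic form on a principal bundle by means of a section. The relevant quotient $\mathrm{GL}^{+}(3)/\SO(3)$ is used in the study of rates in~\cite{Fia2009}, and triangular factors replace the stretch tensor in~\cite{Sri2012}. Homogeneous motions also occur in the extension lemma of~\cite{KD}. Our contribution is to take them as the definition of the covariant derivative, and to carry the argument over to higher gradients. No result of these works is assumed.

Sections~\ref{sec:configurations} to~\ref{sec:derivatives} contain the definitions of~\cite{KD}, together with the direct theorem and the passage to contravariant tensors, both of which are immediate and are treated essentially as there. The converse theorem is proved in section~\ref{sec:converse}. The last two sections before the conclusion are complements: section~\ref{sec:higher} deals with higher gradients and section~\ref{sec:examples} with two classical rates.

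\section{Configurations and motions}
\label{sec:configurations}

Space is $\RR^{3}$, with its Euclidean metric $\bq$. The \emph{body} $\body$ is a compact oriented three-dimensional manifold with boundary, carrying a volume form $\mu$ (the mass). All maps are smooth. A \emph{configuration} is an orientation-preserving embedding of $\body$ into $\RR^{3}$, and a \emph{motion} $p=(p(t))$ is a path of configurations. We write $\bF=Tp$ for its gradient and $\uu=p_{t}\circ p^{-1}$ for its Eulerian velocity. On a field, the subscript $t$ stands for $\partial_{t}$.

Any configuration $p_{0}$ is a global chart of the body. We fix one and regard $\body$ as a subset of $\RR^{3}$. Second-order tensor fields, always symmetric in what follows, become matrix-valued functions. The pull-back of a covariant field $\bk$ is $p^{*}\bk=\bF^{\top}(\bk\circ p)\bF$, that of a contravariant field $\btau$ is $p^{*}\btau=\bF^{-1}(\btau\circ p)\bF^{-\top}$, and $p_{*}$ is the inverse of $p^{*}$. In particular, a motion induces on $\body$ the path of metrics
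\begin{equation*}
  p^{*}\bq=\bF^{\top}\bF .
\end{equation*}

Given a path $\varphi$ of orientation-preserving diffeomorphisms of $\RR^{3}$, we denote by $\varphi\star p$ the motion $t\mapsto\varphi(t)\circ p(t)$. A \emph{change of observer} is such a path of the form $g(t)\yy=Q(t)\yy+\bc(t)$, with $Q(t)\in\SO(3)$.

\section{Covariant derivatives on the manifold of metrics}
\label{sec:metrics}

\subsection{The tangent bundle}

The set $\Met(\body)$ of Riemannian metrics on $\body$ is open in the Fr\'echet space of symmetric covariant second-order tensor fields. A vector field along a path $\gam(t)$ in $\Met(\body)$ is therefore a time-dependent field $\eps(t)$ of this type. A \emph{covariant derivative} on $T\Met(\body)$ is an operator
\begin{equation}\label{eq:D}
  D_{t}\eps=\partial_{t}\eps+\Gamma_{\gam}(\gam_{t},\eps),
\end{equation}
where $\Gamma_{\gam}$ is bilinear, and the value of $\Gamma_{\gam}(\gam_{t},\eps)$ at $\XX\in\body$ is a smooth function of $\XX$ and of finite jets of $\gam$, $\gam_{t}$, $\eps$ at $\XX$. We call $D$ \emph{pointwise} if only the values of these three fields at $\XX$ are involved.

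\subsection{The cotangent bundle}
\label{subsec:dual}

Covectors on $\Met(\body)$ are tensor-distributions $\mathcal{P}$, on which $D$ acts by
\begin{equation*}
  (D_{t}\mathcal{P})(\eps):=\partial_{t}(\mathcal{P}(\eps))-\mathcal{P}(D_{t}\eps).
\end{equation*}
A contravariant field $\btheta$ is the \emph{density} of $\mathcal{P}$ if $\mathcal{P}(\eps)=\int_{\body}(\btheta:\eps)\,\mu$, where $\btheta:\eps=\theta^{IJ}\varepsilon_{IJ}$.

Suppose that $\Gamma$ involves no derivative of $\eps$, as is the case when $D$ is pointwise. At each point, $\Gamma_{\gam}(\gam_{t},\cdot)$ is then an endomorphism of the space of symmetric matrices. Let $\Gamma^{\star}_{\gam}(\gam_{t},\cdot)$ be its adjoint for the double contraction, and set $D_{t}\btheta:=\partial_{t}\btheta-\Gamma^{\star}_{\gam}(\gam_{t},\btheta)$. Then
\begin{equation}\label{eq:Leibniz}
  D_{t}\btheta:\eps+\btheta:D_{t}\eps=\partial_{t}(\btheta:\eps).
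\end{equation}
Integrating against $\mu$, we see that $D_{t}\mathcal{P}$ has density $D_{t}\btheta$ whenever $\mathcal{P}$ has density $\btheta$. Thus $D$ \emph{preserves distributions with density}.

\section{Objective and local derivatives}
\label{sec:derivatives}

A \emph{material derivative} assigns to each motion $p$ a linear operator $d_{p}/dt$ on time-dependent tensor fields $\bk(t)$ of a given type, defined on $p(t)(\body)$, such that $d_{p}(f\bk)/dt=f'\bk+f\,d_{p}\bk/dt$ for every function $f$ of time. Unless otherwise stated, the fields are covariant. It is equivalent to give the operators on the body
\begin{equation*}
  D^{p}_{t}\eps:=p^{*}\left(\dmat{p}{(p_{*}\eps)}\right).
\end{equation*}
For instance, $D^{p}_{t}=\partial_{t}$ gives the \emph{Oldroyd rate} $p_{*}\partial_{t}(p^{*}\bk)=\partial_{t}\bk+\Lie_{\uu}\bk$, where $\Lie_{\uu}$ is the Lie derivative.

\begin{defn}
  A material derivative is \emph{objective} if $d_{g\star p}(g_{*}\bk)/dt=g_{*}(d_{p}\bk/dt)$ for all $p$, all $\bk$ and all changes of observer $g$. Because $(g\star p)_{*}=g_{*}p_{*}$, this condition reads
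  \begin{equation}\label{eq:objective}
    D^{g\star p}_{t}=D^{p}_{t}.
  \end{equation}
  It is \emph{general covariant} if the same holds for all paths $\varphi$ of orientation-preserving diffeomorphisms in place of $g$.
\end{defn}

\begin{defn}
  A material derivative is \emph{local} if, at each $\XX\in\body$,
  \begin{equation}\label{eq:local}
    D^{p}_{t}\eps=\partial_{t}\eps+\Upsilon_{(\XX,p,\bF)}\big((p_{t},\bF_{t}),\eps\big),
  \end{equation}
  all fields being evaluated at $(t,\XX)$. Here $\Upsilon$ is a smooth function of its finite-dimensional arguments, defined for $\det\bF>0$, and bilinear in $(p_{t},\bF_{t})$ and $\eps$.
\end{defn}

\begin{rem}
  In~\cite{KD}, condition~\eqref{eq:local} is written in a chart around $\XX$, without the argument $\XX$. Passing to the chart $p_{0}$ only introduces a smooth dependence on $\XX$. The resulting expressions agree on overlaps, since affine configurations and affine velocities realize all values of $(p,\bF,p_{t},\bF_{t})$ at $\XX$. Every rate which is local in the sense of~\cite{KD} is therefore local in the above sense.
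\end{rem}

A covariant derivative $D$ on $T\Met(\body)$ \emph{induces} the material derivative
\begin{equation}\label{eq:induced}
  \dmat{p}{\bk}:=p_{*}\big(D_{t}(p^{*}\bk)\big),
\end{equation}
where $D_{t}$ is taken along $\gam=p^{*}\bq$. On the body, this is just $D^{p}_{t}=D_{t}$.

\begin{thm}[Kolev--Desmorat]\label{thm:direct}
  The derivative~\eqref{eq:induced} is objective, and it is local if $D$ is pointwise. If $\Gamma$ involves no derivative of $\eps$, the same formula defines an objective derivative on contravariant fields $\btau$. Each of these two derivatives determines the other through the pseudo-Leibniz rule
  \begin{equation}\label{eq:pseudo}
    \dmat{p}{\btau}:\bk+\btau:\dmat{p}{\bk}=(\partial_{t}+\Lie_{\uu})(\btau:\bk).
  \end{equation}
\end{thm}

\begin{proof}
  For both types of fields, $D^{p}_{t}$ depends on $p$ only through $p^{*}\bq=(g\star p)^{*}\bq$, whence~\eqref{eq:objective}. If $D$ is pointwise, substituting $\gam=\bF^{\top}\bF$ in~\eqref{eq:D} gives~\eqref{eq:local}. Finally, \eqref{eq:pseudo} is the push-forward of~\eqref{eq:Leibniz}, and it determines either derivative from the other because the double contraction is non-degenerate.
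\end{proof}

\section{A short proof of the converse theorem}
\label{sec:converse}

The following statement is~\cite[Theorem~7.3]{KD}, with uniqueness added.

\begin{thm}\label{thm:converse}
  Every local objective derivative on symmetric covariant second-order tensor fields is induced by a unique pointwise covariant derivative $D$ on $T\Met(\body)$. This covariant derivative preserves distributions with density, and the given derivative is equivalent, through~\eqref{eq:pseudo}, to an objective derivative on symmetric contravariant second-order tensor fields.
\end{thm}

Let $\bC$ be a symmetric positive definite matrix. The Gram--Schmidt process for the scalar product $\bC$ turns the canonical basis into the columns of a triangular matrix $\bE$ with positive diagonal, such that $\bE^{\top}\bC\bE=I$. The \emph{Cholesky factor} $S(\bC):=\bE^{-1}$ thus satisfies
\begin{equation}\label{eq:S}
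  S(\bC)^{\top}S(\bC)=\bC,\qquad \det S(\bC)>0 .
\end{equation}
The map $S$ is smooth, being obtained by arithmetic operations and square roots of positive numbers.

\begin{proof}[Proof of theorem~\ref{thm:converse}]
  Given any path $\gam(t)$ in $\Met(\body)$ and a particle $\XX$, consider the homogeneous motion
  \begin{equation*}
    a(t,\YY):=\bA(t)(\YY-\XX),\qquad \bA(t):=S(\gam(t,\XX)),\qquad \YY\in\body,
  \end{equation*}
  and define
  \begin{equation}\label{eq:definition}
    (D_{t}\eps)(\XX):=(D^{a}_{t}\eps)(\XX).
  \end{equation}
  By~\eqref{eq:local}, this operator has the form~\eqref{eq:D}, with
  \begin{equation*}
    \Gamma_{\gam}(\gam_{t},\eps)=\Upsilon_{(\XX,0,S(\gam))}\big((0,dS_{\gam}(\gam_{t})),\eps\big).
  \end{equation*}
  The right-hand side is smooth in $(\XX,\gam,\gam_{t},\eps)$ and bilinear in $(\gam_{t},\eps)$. Hence $D$ is a pointwise covariant derivative on the whole of $T\Met(\body)$.

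  Suppose now that $\gam=p^{*}\bq$ for a motion $p$. The matrix $Q(t):=\bF(t,\XX)\bA(t)^{-1}$ is a rotation, since $\bF^{\top}\bF=\bA^{\top}\bA$ at $\XX$ and both factors have positive determinant. The change of observer $g(t)\yy:=p(t,\XX)+Q(t)\yy$ turns $a$ into
  \begin{equation*}
    (g\star a)(t,\YY)=p(t,\XX)+\bF(t,\XX)(\YY-\XX),
  \end{equation*}
  which has the same value and the same gradient as $p$ at $\XX$, for all $t$. Locality and then objectivity give
  \begin{equation}\label{eq:key}
    (D^{p}_{t}\eps)(\XX)=(D^{g\star a}_{t}\eps)(\XX)=(D^{a}_{t}\eps)(\XX).
  \end{equation}
  In view of~\eqref{eq:definition}, $D$ induces the given derivative.

  For any path $\gam$, the paths $\gam$ and $a^{*}\bq$ agree at $\XX$. Any pointwise covariant derivative inducing the given rate must therefore satisfy~\eqref{eq:definition}, which proves uniqueness. The remaining assertions hold for every pointwise $D$, by section~\ref{subsec:dual} and theorem~\ref{thm:direct}.
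\end{proof}

\begin{rem}\label{rem:choices}
  By theorems~\ref{thm:direct} and~\ref{thm:converse}, formula~\eqref{eq:induced} is a bijection between pointwise covariant derivatives and local objective derivatives. In particular, for a given rate, $D$ does not depend on the chart $p_{0}$, and any smooth map $S$ satisfying~\eqref{eq:S} may be used to compute it.
\end{rem}

The same two equalities give the characterization of the Oldroyd rate in~\cite[Theorem~7.2]{KD}.

\begin{thm}[Kolev--Desmorat]
  A local material derivative is general covariant if and only if it is the Oldroyd rate.
\end{thm}

\begin{proof}
  The operator $\partial_{t}$ does not depend on $p$, so the Oldroyd rate is general covariant. Conversely, let $\iota(t,\YY):=\YY$ be the body at rest and let $\varphi(t)\yy:=p(t,\XX)+\bF(t,\XX)(\yy-\XX)$. At $\XX$, locality and general covariance give $D^{p}_{t}\eps=D^{\varphi\star\iota}_{t}\eps=D^{\iota}_{t}\eps$. The last term is $\partial_{t}\eps$, by~\eqref{eq:local} and bilinearity.
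\end{proof}

\section{A converse theorem for higher gradients}
\label{sec:higher}

Write $j^{r}f=(\partial^{\alpha}f)_{|\alpha|\le r}$ for the $r$-jet of a field on $\body$. We say that a material derivative has \emph{order $(r,s)$}, where $r\ge1$ and $s\ge0$, if at each $\XX$
\begin{equation}\label{eq:higher}
  D^{p}_{t}\eps=\partial_{t}\eps+\Upsilon_{(\XX,j^{r}p)}\big(j^{r}p_{t},\,j^{s}\eps\big),
\end{equation}
where $\Upsilon$ is smooth, defined for $\det\bF>0$, and bilinear in its last two arguments. Local derivatives are those of order $(1,0)$. To treat the others we need one more fact, familiar from strain-gradient elasticity (see~\cite{Tou1964} for second gradients): the higher derivatives of $p$ are determined by $\bF$ and the jets of $p^{*}\bq$.

\begin{thm}\label{thm:higher}
  Every objective derivative of order $(r,s)$ is induced by a covariant derivative on $T\Met(\body)$ which involves only the $(r-1)$-jets of $\gam$ and $\gam_{t}$, and the $s$-jet of $\eps$. If $s=0$, this covariant derivative preserves distributions with density.
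\end{thm}

\begin{proof}
  For any metric $\gam$, let $\Lambda_{I}$ be the matrix of Christoffel symbols
  \begin{equation*}
    (\Lambda_{I})^{K}{}_{J}:=\tfrac12\gamma^{KL}\left(\partial_{I}\gamma_{JL}+\partial_{J}\gamma_{IL}-\partial_{L}\gamma_{IJ}\right).
  \end{equation*}
  For $\partial^{\alpha}=\partial_{I_{1}}\cdots\partial_{I_{m}}$, with $m\ge 1$ and $I_{1}\le\dots\le I_{m}$, set
  \begin{equation*}
    \bc_{\alpha}:=(\partial_{I_{1}}+\Lambda_{I_{1}})\cdots(\partial_{I_{m-1}}+\Lambda_{I_{m-1}})\,\mathbf{e}_{I_{m}},
  \end{equation*}
  where $(\mathbf{e}_{I})$ is the canonical basis. Then
  \begin{equation*}
    N(\gam):=\big(0,(S(\gam)\bc_{\alpha})_{1\le|\alpha|\le r}\big)
  \end{equation*}
  is, at each point, an $r$-jet with value $0$ and gradient $S(\gam)$, and it is a smooth function of $j^{r-1}\gam$. Along a path of metrics, $\partial_{t}N(\gam)$ is linear in $j^{r-1}\gam_{t}$, so that
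  \begin{equation*}
    D_{t}\eps:=\partial_{t}\eps+\Upsilon_{(\XX,N(\gam))}\big(\partial_{t}N(\gam),\,j^{s}\eps\big)
  \end{equation*}
  is a covariant derivative of the required form.

  If $\gam=p^{*}\bq$, differentiating $\gamma_{IJ}=\partial_{I}p\cdot\partial_{J}p$ gives $\Lambda_{I}=\gam^{-1}\bF^{\top}\partial_{I}\bF=\bF^{-1}\partial_{I}\bF$. Thus $\partial_{I}(\bF\bc)=\bF(\partial_{I}+\Lambda_{I})\bc$ for every vector-valued function $\bc$, and $\partial^{\alpha}p=\bF\bc_{\alpha}$ by induction. Fix $\XX$ and take $g$ as in the proof of theorem~\ref{thm:converse}. Since $Q^{-1}\bF=S(\gam)$ at $\XX$, the $r$-jet of $g^{-1}\star p$ at $\XX$ is $N(\gam)(\XX)$, for all $t$. By~\eqref{eq:objective} and~\eqref{eq:higher},
  \begin{equation*}
    (D^{p}_{t}\eps)(\XX)=(D^{g^{-1}\star p}_{t}\eps)(\XX)=(D_{t}\eps)(\XX).
  \end{equation*}
  The last assertion follows from section~\ref{subsec:dual}.
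\end{proof}

\section{Two objective rates from the literature}
\label{sec:examples}

Definition~\eqref{eq:definition} is also a method of calculation. A co-rotational rate has the form $\dot{\bk}+\bOmega^{\top}\bk+\bk\bOmega$, where $\dot{\bk}=\partial_{t}(\bk\circ p)\circ p^{-1}$ and $\bOmega$ is a spin attached to the motion. Suppose that it is local and objective. Differentiating $\eps=\bA^{\top}(\bk\circ a)\bA$, we find
\begin{equation*}
  D_{t}\eps=\partial_{t}\eps-\bM^{\top}\eps-\eps\bM,\qquad \bM:=\bA^{-1}(\bA_{t}-\bOmega\bA),
\end{equation*}
where $\bOmega$ is now the spin of the homogeneous motion $a$.

\subsection{Zaremba--Jaumann rate}

The spin is the skew-symmetric part of $\bA_{t}\bA^{-1}$. Hence
\begin{equation*}
  \bM=\tfrac12\gam^{-1}\big(\bA^{\top}\bA_{t}+\bA_{t}^{\top}\bA\big)=\tfrac12\gam^{-1}\gam_{t},
\end{equation*}
and $D$ is Roug\'ee's covariant derivative~\cite{Rou1991}.

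\subsection{Green--Naghdi rate}

Take as chart the reference configuration which enters the definition of this rate. The spin is $\bR_{t}\bR^{-1}$, where $\bF=\bR\bU$ is the polar decomposition. By remark~\ref{rem:choices}, we may take for $S$ the positive square root. Then $\bR=I$ along $a$, the spin vanishes, and
\begin{equation*}
  \bM=\bU^{-1}\bU_{t},\qquad \bU=\sqrt{\gam},
\end{equation*}
in agreement with~\cite[Section~8.7]{KD}.

\section{Conclusion}

A local rate cannot distinguish a motion from its affine approximation at a particle, and an objective rate cannot distinguish two homogeneous motions with the same metric. These are the two equalities in~\eqref{eq:key}. Since every path of positive definite matrices is the metric of a homogeneous motion, they yield the theorem of Kolev and Desmorat, in the form of a bijection between local objective derivatives and pointwise covariant derivatives on $\Met(\body)$. By theorem~\ref{thm:higher}, the existence of the covariant derivative does not depend on the restriction to first gradients.

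\begin{thebibliography}{99}

\bibitem{BS2001}
A.~Bertram and B.~Svendsen, \emph{On material objectivity and reduced constitutive equations}, Arch. Mech. \textbf{53} (2001), 653--675.

\bibitem{Fia2004}
Z.~Fiala, \emph{Time derivative obtained by applying the Riemannian manifold of Riemannian metrics to kinematics of continua}, C. R. M\'ecanique \textbf{332} (2004), 97--102.

\bibitem{Fia2009}
Z.~Fiala, \emph{Is the logarithmic time derivative simply the Zaremba--Jaumann derivative?}, Proceedings of the conference Engineering Mechanics 2009.

\bibitem{GN1965}
A.~E. Green and P.~M. Naghdi, \emph{A general theory of an elastic-plastic continuum}, Arch. Ration. Mech. Anal. \textbf{18} (1965), 251--281.

\bibitem{KD}
B.~Kolev and R.~Desmorat, \emph{Objective rates as covariant derivatives on the manifold of Riemannian metrics}, Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:2106.01126. Statement numbers refer to the arXiv version.

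\bibitem{MH1994}
J.~E. Marsden and T.~J.~R. Hughes, \emph{Mathematical Foundations of Elasticity}, Dover, New York, 1994.

\bibitem{Nol1958}
W.~Noll, \emph{A mathematical theory of the mechanical behavior of continuous media}, Arch. Ration. Mech. Anal. \textbf{2} (1958), 197--226.

\bibitem{Old1950}
J.~G. Oldroyd, \emph{On the formulation of rheological equations of state}, Proc. Roy. Soc. London Ser. A \textbf{200} (1950), 523--541.

\bibitem{Rou1991}
P.~Roug\'ee, \emph{A new Lagrangian intrinsic approach to large deformations in continuous media}, Eur. J. Mech. A Solids \textbf{10} (1991), 15--39.

\bibitem{Sri2012}
A.~R. Srinivasa, \emph{On the use of the upper triangular (or QR) decomposition for developing constitutive equations for Green-elastic materials}, Internat. J. Engrg. Sci. \textbf{60} (2012), 1--12.

\bibitem{Tou1964}
R.~A. Toupin, \emph{Theories of elasticity with couple-stress}, Arch. Ration. Mech. Anal. \textbf{17} (1964), 85--112.

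\bibitem{TN1965}
C.~Truesdell and W.~Noll, \emph{The Non-Linear Field Theories of Mechanics}, Handbuch der Physik III/3, Springer, Berlin, 1965.

\bibitem{XBM1998}
H.~Xiao, O.~T. Bruhns and A.~Meyers, \emph{On objective corotational rates and their defining spin tensors}, Internat. J. Solids Structures \textbf{35} (1998), 4001--4014.

\end{thebibliography}

\end{document}
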